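\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[On three dimensional flips in characteristic $p>5$]{On the existence of three dimensional flips in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

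\begin{abstract}
We give a short proof of the theorem of Hacon and Xu that extremal dlt flips of $3$-folds with standard coefficients exist over an algebraically closed field of characteristic $p>5$. The main step is an elementary criterion for the finite generation of a graded sequence of ideals on an affine surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To run the minimal model program (MMP) one has to construct flips. In characteristic $0$, Shokurov reduced this problem to the finite generation of an algebra living on a divisor, which is then studied by means of Kawamata--Viehweg vanishing (see \cite{Shokurov03,Corti07,BCHM10}).

In characteristic $p$ this vanishing theorem is false. Hacon and Xu \cite{HX15} replaced it by Frobenius techniques and constructed $3$-fold flips with standard coefficients for $p>5$. The extensions to arbitrary coefficients \cite{Birkar16} and to $p=5$ \cite{HW22} rely on their work. One part of their argument, the $F$-regularity of certain surfaces, has a shorter proof in \cite{HW22}. The longest part is the finite generation. Direct proofs of it are known when the reduced boundary has a second component which is positive on the flipping curves (see \cite[4.3]{HW23} and cf.\ \cite{TY}). In general, the treatments known to us follow the method of \cite{HX15}, which uses b-divisors and an infinite sequence of resolutions of the $3$-fold (see \cite{DW} and \cite[\S 8]{BMP}).

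The purpose of this paper is to give a simpler proof of the following.

\begin{theorem}[{\cite[1.1]{HX15}}]\label{t-flip}
Let $k$ be an algebraically closed field of characteristic $p>5$, and let $(X,B)$ be a dlt $3$-fold over $k$ such that every coefficient of $\{B\}$ has the form $1-\frac1n$ with $n\in\N$. Then every extremal flipping contraction $f:(X,B)\to Z$ has a flip.
\end{theorem}

The finite generation is deduced from the next statement, which holds for every $p>0$. If $q=p^e$ with $e\ge1$, a \emph{$q$-map} of a ring is an additive self-map $\phi$ such that $\phi(a^qb)=a\phi(b)$ for all $a,b$.

\begin{theorem}\label{t-fg}
Let $A$ be a two dimensional domain of finite type over an algebraically closed field of characteristic $p>0$. Let $I_0=A,I_1,I_2,\ldots$ be nonzero ideals with $I_mI_n\subset I_{m+n}$. Suppose that for every nonzero $c\in A$ there are a power $q$ of $p$ and a $q$-map $\phi:A\to A$ such that
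$$\phi(c)=1\qquad\text{and}\qquad\phi(I_{qm})\subset I_m\quad\text{for all }m\ge0.$$
Then $A$ is normal and $\bigoplus_{m\ge0}I_m$ is a finitely generated $A$-algebra.
\end{theorem}

Statements of this kind are predicted by the conjecture, discussed in \cite{DST}, that split-$F$-regular subalgebras of function fields are Noetherian.

\subsection{Sketch of the proof}
We keep the general plan of Shokurov and of Hacon and Xu, but we quote none of the results of \cite{HX15}. Let $f:(X,S+B)\to Z$ be a pl-flipping contraction with $Z$ affine, and let $T=f(S)=\Spec A$. The restricted algebra is a graded sequence of ideals $I_m\subset A$, and any $q$-map of $A$ which comes from $Z$ automatically sends $I_{qm}$ into $I_m$. The global $F$-regularity of $S$ and Serre vanishing provide enough such maps to apply \eqref{t-fg}. Thus we lift $q$-maps from $S$ once, and afterwards we work only with the surface $T$.

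The key point of \eqref{t-fg} is Proposition \ref{p-blowup}: a $q$-map sending $I_{qm}$ into $I_m$ is regular on the normalized blow up of $I_m$. This is the base point free pencil trick. It implies that the exceptional curves of all these blow ups have discrepancy $\le0$ for one klt pair, so that a single resolution of $T$ makes every $I_m$ invertible. Dirichlet's approximation theorem then finishes the proof. This replaces the three steps (descent, rationality and stabilization) of \cite[\S 4]{HX15}, each of which needs its own lifting argument. In particular, the construction of pl-flips uses no resolution of the $3$-fold, no b-divisors, no spaces $S^0$ of Frobenius stable sections and no Seshadri constants.

The other two parts are streamlined versions of known arguments. In Section \ref{s-surf} we prove the $F$-regularity of $S$ by passing to a plt model, as in \cite{HX15,HW22}. We find this model by one linear minimization, in the spirit of Bauer's proof of the Zariski decomposition \cite{Bauer09}. In Section \ref{s-mmp} we reduce to pl-flips by a single MMP, with scaling of an ample exceptional divisor as in \cite{Kollar21}. It terminates by Shokurov's special termination argument (cf.\ \cite{Fujino07}). A perturbation as in \cite{BCHM10} makes the usual induction on strata unnecessary.

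Apart from standard facts, the results used without proof are resolution of singularities, Watanabe's theorem \eqref{t-wat}, the surface results of Subsection \ref{ss-surf} and Keel's theorem \eqref{t-keel}.

\section{Preliminaries}

\subsection{Notation and conventions}\label{ss-not}
Varieties are quasi-projective over an algebraically closed field $k$ of characteristic $p>0$. Our terminology is that of \cite{KM98}, and $a(E,X,B)$ denotes the discrepancy. We use the negativity lemma and the monotonicity of discrepancies in the MMP \cite[3.38, 3.39]{KM98}, which hold in any characteristic. A divisor has \emph{standard coefficients} if they lie in $\{1-\frac1n\mid n\in\N\}\cup\{1\}$.

As in \cite{HX15}, an \emph{extremal flipping contraction} $f:(X,B)\to Z$ is a small projective birational morphism of normal varieties such that $X$ is $\Q$-factorial, $\rho(X/Z)=1$ and $-(K_X+B)$ is $f$-ample. Its \emph{flip} is a small projective birational morphism $X^+\to Z$, with $X^+$ normal, such that the strict transform $K_{X^+}+B^+$ is $\Q$-Cartier and ample over $Z$.

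Let $(X,S+B)$ be a pair, where $S$ is a prime divisor not contained in the support of $B\ge0$, and let $S^n$ be the normalization of $S$. Choose a rational top form $\eta$ with a simple pole along $S$, and put $K_X=\dv\eta$ and $K_{S^n}=\dv(\Res\eta)$. The \emph{different} $B_{S^n}\geq 0$ is defined by the equality of $\Q$-divisors
$$(K_X+S+B)|_{S^n}=K_{S^n}+B_{S^n}.$$
If $(X,S+B)$ is plt, then $(S^n,B_{S^n})$ is klt. If $(X,S+B)$ is log canonical with standard coefficients, then $B_{S^n}$ has standard coefficients (see \cite[3.36, 3.45, \S 4.1]{Kollar13}).

\subsection{Resolution of singularities}
Given a $3$-fold with a divisor and a nonzero ideal sheaf, there is a projective log resolution on which the ideal becomes invertible \cite{Cutkosky09,CP08,CP09}. The following consequence (cf.\ \cite{KW}) is needed only in Section \ref{s-mmp}.

\begin{lemma}\label{l-res}
Let $(X,B)$ be a $\Q$-factorial $3$-fold pair and $f:X\to Z$ a small projective birational morphism to a normal variety. Then there are a projective log resolution $g:Y\to X$ and a $g$-exceptional $\Q$-divisor $F\ge0$ such that $-F$ is ample over $Z$.
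\end{lemma}
\begin{proof}
Let $H$ be an effective ample Cartier divisor on $X$. Choose $g$ so that $\OO_Z(-f_*H)\cdot\OO_Y=\OO_Y(-N)$ is invertible. Then $-N$ is nef over $Z$ and $g_*N=H$. As $X$ is $\Q$-factorial, there is a $g$-ample $g$-exceptional divisor $G$. For rational $0<\delta\ll1$, the divisor $-F=g^*H+\delta G-N$ is exceptional and ample over $Z$. The negativity lemma gives $F\ge0$.
\end{proof}

\subsection{$F$-singularities}\label{ss-F}
We recall the correspondence between $q$-maps and divisors (see \cite{Schwede09,SS10}). A $q$-map of a domain extends uniquely to its localizations and to its fraction field. Let $X$ be a normal variety, $\eta\ne0$ a rational top form and $\mathcal C$ the Cartier operator. Every $q$-map of $k(X)$, where $q=p^e$, can be written as
\begin{equation}\label{e-map}
\phi(a)=\mathcal C^e(ah\eta)/\eta
\end{equation}
for a unique $h\in k(X)$. The tensor $h\eta^{\otimes(1-q)}$ does not depend on $\eta$. For $\phi\ne0$ we put
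$$\Delta_\phi=\Delta_{\phi,X}=\tfrac1{q-1}\dv h-\dv\eta .$$
This makes sense on every normal model of $k(X)$, and has the following standard properties.
\begin{enumerate}
\item[(F1)] $\phi(\OO_X)\subset\OO_X$ if and only if $\Delta_{\phi,X}\ge0$.
\item[(F2)] $K_X+\Delta_{\phi,X}\sim_\Q0$, and $K_Y+\Delta_{\phi,Y}=\pi^*(K_X+\Delta_{\phi,X})$ for any birational morphism $\pi:Y\to X$ with $Y$ normal.
\item[(F3)] The map $a\mapsto\phi(ca)$ has divisor $\Delta_\phi+\frac1{q-1}\dv c$. If $\psi$ is a $q'$-map, then $\phi\circ\psi$ is a $qq'$-map, whose divisor is a convex combination of $\Delta_\phi$ and $\Delta_\psi$ with positive weights.
\item[(F4)] If $\phi(1)=1$, then $a(E,X,\Delta_\phi)\ge-1$ for every $E$.
\item[(F5)] Suppose that $\eta$ has a simple pole along a prime divisor $S$ and that $\mult_S\Delta_\phi\ge1$, that is, $h\in\OO_{X,S}$. Then $\phi$ preserves $\OO_{X,S}$ and its maximal ideal. The induced $q$-map of $k(S)$ is given by formula \eqref{e-map} for $h|_S$ and $\Res\eta$.
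\end{enumerate}
Here (F1) is duality for the Frobenius, (F2) and (F3) are immediate from \eqref{e-map}, and (F5) says that $\mathcal C$ commutes with residues. For (F4), suppose that $E$ has coefficient $>1$ on some model and let $x$ be a uniformizer at $E$. By (F1) and (F3), $x^{-1}=\phi(x^{-q})$ would be regular at $E$.

\begin{defn}[cf.\ {\cite[3.1]{SS10}}]\label{d-gfr}
A pair $(X,B)$ with $B\ge0$ is \emph{globally $F$-regular} if for every effective divisor $D$ there is a $q$-map $\phi$ with
$$\phi(1)=1\qquad\text{and}\qquad\Delta_\phi\ge B+\tfrac1{q-1}D.$$
Replacing $\phi$ by an iterate, we may take $q$ arbitrarily large.
\end{defn}

\begin{rmk}\label{r-local}
Suppose that $X$ is proper and birational over a normal affine variety $T$, and fix $D$. The values $\phi(1)$ of the $q$-maps satisfying the above inequality form, with $0$, an ideal $\mathfrak a_q\subset\OO_T$ whose formation commutes with localization. By iteration, $\mathfrak a_{q^n}$ is trivial wherever $\mathfrak a_q$ is. So, by quasi-compactness, it suffices to find, over a neighborhood of each closed point $t\in T$, one such $\phi$ with $\phi(1)(t)\ne0$.
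\end{rmk}

The next result is the source of the hypothesis $p>5$.

\begin{theorem}[{\cite[4.2]{Watanabe91}}]\label{t-wat}
If $p>5$ and $(\mathbb P^1,B)$ is a klt pair with standard coefficients and $\deg B<2$, then it is globally $F$-regular.
\end{theorem}

We need a form of inversion of $F$-adjunction (cf.\ \cite{Schwede09,Das15}). It makes no assumption on the normality of $S$ or on the index of $K_X+S+B$.

\begin{lemma}\label{l-lift}
Let $(X,S+B)$ be as in Subsection \ref{ss-not}, with $X$ projective over an affine variety. Assume that $-(K_X+S+B)$ is ample and that $(S^n,B_{S^n})$ is globally $F$-regular. Let $D\ge0$ be a Cartier divisor not containing $S$. Then there are $q$-maps $\phi$, with $q$ arbitrarily large, such that
$$\Delta_\phi\ge S+B+\tfrac1{q-1}D\qquad\text{and}\qquad\phi(1)|_S=1.$$
\end{lemma}
\begin{proof}
Choose $\eta$ as in Subsection \ref{ss-not}, so that $S$ is not a component of $L=-(K_X+S+B)$. Fix $r>0$ with $rL$ Cartier. Fix an effective Cartier divisor $G$ not containing $S$, such that $G\ge D\pm rL$ and the local equations of $G|_S$ lie in the conductor of $S^n\to S$. The Cartier divisors $N_q=\lfloor\frac{q-1}r\rfloor rL-G$ satisfy
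$$(q-1)L-2G\le N_q\le(q-1)L-D.$$
By Serre vanishing, $H^0(X,N_q)\to H^0(S,N_q|_S)$ is surjective for $q\gg0$.

Take a $q$-map $\psi$ of $k(S)$ with $q\gg0$, $\psi(1)=1$ and $\Delta_\psi\ge B_{S^n}+\frac3{q-1}G|_{S^n}$. Let $\bar h$ represent $\psi$ with respect to $\Res\eta$. Then $\dv\bar h+((q-1)L-3G)|_{S^n}\ge0$, and so
$$\bar h\in H^0(S^n,(N_q-G)|_{S^n})\subset H^0(S,N_q|_S).$$
Lift $\bar h$ to $h\in H^0(X,N_q)$ and define $\phi$ by \eqref{e-map}. We have $\dv h+(q-1)L\ge D$, which is the required inequality. By (F5), $\phi(1)|_S=\psi(1)=1$.
\end{proof}

\subsection{Surfaces}\label{ss-surf}

\begin{theorem}[{\cite[1.2, 12.1]{Lipman69}}]\label{t-lip}
Let $T$ be an affine surface with rational singularities and $Y\to T$ a proper birational morphism with $Y$ normal. If $\LL$ is a line bundle on $Y$ which is nef over $T$, then $\LL$ is globally generated and $H^1(Y,\LL)=0$.
\end{theorem}

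\begin{prop}\label{p-surf}
Let $(S,B)$ be a klt surface and $f:S\to Z$ a projective morphism.
\begin{enumerate}
\item Only finitely many exceptional divisors over $S$ have discrepancy $\le0$.
\item If $f$ is birational, $Z$ is normal and $-(K_S+B)$ is $f$-nef, then $Z$ has rational singularities.
\item If $B$ is big over $Z$, then $\NE(S/Z)$ is generated by $\NE(S/Z)_{K_S+B\ge0}$ and finitely many curves.
\item If $L$ is an $f$-nef Cartier divisor and $L-(K_S+B)$ is $f$-ample, then $L$ is semi-ample over $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) see \cite[2.36]{KM98}. In (2), the pair $(Z,f_*B)$ is numerically klt by the negativity lemma, and \cite[2.28]{Kollar13} applies. For (3), write $B$ up to $\sim_{\Q,Z}$ as the sum of an ample and an effective divisor and use the cone theorem \cite[2.14]{Tanaka18}. Part (4) is \cite[4.2]{Tanaka18}.
\end{proof}

\section{On the $F$-regularity of birational log del Pezzo surfaces}\label{s-surf}

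\begin{theorem}[cf.\ {\cite[3.1]{HX15}}]\label{t-gfr}
Assume $p>5$. Let $(S,B)$ be a klt surface with standard coefficients, and $S\to T$ a projective birational morphism to a normal affine surface. If $-(K_S+B)$ is nef over $T$, then $(S,B)$ is globally $F$-regular.
\end{theorem}
\begin{proof}
By \eqref{r-local} we may work near a closed point $t\in T$. Let $\pi:Y\to S$ be a log resolution, and write $K_Y+B_Y=\pi^*(K_S+B)$. We may assume that the exceptional locus of $Y\to T$ is nonempty, lies over $t$, and has simple normal crossings together with $B_Y$.

By negative definiteness there is a $\Q$-divisor $F$, exceptional over $T$ and with all its coefficients positive, such that $-F$ is ample. After perturbing and rescaling $F$, one exceptional curve $C$ has coefficient $1$ in $B_Y+F$, and all other coefficients are $<1$. Consider the $\R$-divisors $N$ such that
$$0\le N\le F,\qquad\mult_CN=\mult_CF,\qquad-(K_Y+B_Y+N)\text{ is nef over }T.$$
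They form a rational polytope containing $F$. Let $N$ be a vertex at which the sum of the coefficients is minimal. Put $\Theta=B_Y+N$ and $L=-(K_Y+\Theta)$. We make three observations.
\begin{enumerate}
\item[(a)] $L\cdot E=0$ for every component $E\ne C$ of $N$. Otherwise $N-\delta E$ would lie in the polytope for small $\delta>0$.
\item[(b)] $L\cdot E=0$ for every $\pi$-exceptional curve $E\ne C$. Indeed, if $E$ is not a component of $N$, then $0\le L\cdot E=-N\cdot E\le0$.
\item[(c)] $L\cdot C>0$. This follows from (a), because $L\cdot N\ge-N^2>0$.
\end{enumerate}

By (\ref{p-surf}.2) and \eqref{t-lip}, $L$ is semi-ample. Let $h:Y\to W$ be the birational contraction over $T$ that it defines. By (c), $C_W=h(C)$ is a curve, with normalization $C$. Write $h_*\Theta=C_W+B_W$. Then
$$K_Y+\Theta=h^*(K_W+C_W+B_W),$$
so $(W,C_W+B_W)$ is plt and $-(K_W+C_W+B_W)$ is ample. By (a) and (b), the coefficients of $B_W$ are among those of $B$. Hence the different $B_C$ has standard coefficients, $(C,B_C)$ is klt and $\deg(K_C+B_C)<0$. By \eqref{t-wat}, $(C,B_C)$ is globally $F$-regular.

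Let $D\ge0$ be a divisor on $S$. Write $\pi^{-1}_*D=nC+D'$, where $D'$ does not contain $C$, and pick a Cartier divisor $D_W\ge0$ not containing $C_W$ with $h^*D_W\ge D'$. By \eqref{l-lift} on $W$ and by (F2), there is a $q$-map $\phi$ with $q\gg0$, $\phi(1)(t)=1$ and
$$\Delta_{\phi,Y}\ge B_Y+N+\tfrac1{q-1}D'\ge B_Y+\tfrac1{q-1}\pi_*^{-1}D.$$
The second inequality holds because $\mult_CN>0$. Pushing forward to $S$ gives $\Delta_{\phi,S}\ge B+\frac1{q-1}D$.
\end{proof}

\section{Existence of pl-flips}\label{s-pl}

In the first three subsections we prove \eqref{t-fg} and keep its notation. Let $T=\Spec A$. We call a $q$-map $\phi$ \emph{compatible} if $\phi(I_{qm})\subset I_m$ for all $m\ge0$. A composition of compatible maps is compatible.

\subsection{Normality}
We begin with a standard argument from tight closure theory.

\begin{lemma}\label{l-normal}
The ring $A$ is normal and each $I_m$ is integrally closed.
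\end{lemma}
\begin{proof}
Let $m\ge0$ and suppose that $s\in k(T)$ satisfies $s^r+a_1s^{r-1}+\dots+a_r=0$ with $a_j\in I_m^j$. Choose $0\ne c\in A$ with $cs^n\in I_m^n$ for $n<r$. By the equation, the same holds for all $n$. If $\phi$ is compatible and $\phi(c)=1$, then $s=\phi(cs^q)\in\phi(I_{qm})\subset I_m$. The case $m=0$ is the normality of $A$.
\end{proof}

Let $Y\to T$ be proper and birational, with $Y$ normal and $I_m\OO_Y$ invertible. Then $H^0(Y,I_m^n\OO_Y)$ is the integral closure of $I_m^n$. Therefore
\begin{equation}\label{e-closed}
H^0(Y,I_m\OO_Y)=I_m\qquad\text{and}\qquad H^0(Y,I_m^n\OO_Y)\subset I_{mn}.
\end{equation}

\begin{lemma}\label{l-klt}
There is a compatible map $\phi\ne0$ such that $(T,\Delta_\phi)$ is klt. In particular $T$ has rational singularities.
\end{lemma}
\begin{proof}
Take a compatible $\phi_1$ with $\phi_1(1)=1$. Let $0\ne c\in A$ vanish on the singular locus of $T$ and on $\Supp\Delta_{\phi_1}$, and take a compatible $q$-map $\phi_2$ with $\phi_2(c)=1$. By (F1), (F3) and (F4), both $(T,\Delta_{\phi_1})$ and $(T,\Delta_{\phi_2}+\frac1{q-1}\dv c)$ are log canonical. If the center of a divisor $E$ lies in $\{c=0\}$, then $a(E,T,\Delta_{\phi_2})>-1$. Otherwise $a(E,T,\Delta_{\phi_1})\ge0$. By (F3) we can take $\phi=\phi_1\circ\phi_2$. The last assertion follows from (\ref{p-surf}.2).
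\end{proof}

\subsection{Descent to a fixed model}
The next result is the heart of the proof. The Koszul argument in it is the one behind the Brian\c con--Skoda theorem and its version for test ideals (cf.\ \cite{LT81,HT04}).

\begin{prop}\label{p-blowup}
Let $W\to T$ be the normalized blow up of $I_m$. Then $\phi(\OO_W)\subset\OO_W$ for every compatible $q$-map $\phi$.
\end{prop}
\begin{proof}
Put $\LL=I_m\OO_W$ and $J_n=H^0(W,\LL^n)\subset A$. The surface $W$ is covered by affine open sets with coordinate rings $\bigcup_na^{-n}J_n$, where $0\ne a\in I_m$. Since $\phi(a^{-qn}x)=a^{-n}\phi(x)$, it is enough to show that
$$\phi(J_{qn})\subset J_n\qquad\text{for all }n\ge1.$$
For $n=1$, \eqref{e-closed} gives $\phi(J_q)\subset\phi(I_{qm})\subset I_m=J_1$.

The assertion is local on $T$. The fibers of $W\to T$ have dimension $\le1$ and $k$ is infinite, so we may assume that $\LL$ is generated by two elements $a,b\in I_m$. The sections $a^q,b^q$ give exact sequences
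$$0\to\LL^{q(n-2)}\to\LL^{q(n-1)}\oplus\LL^{q(n-1)}\to\LL^{qn}\to0.$$
For $n\ge2$ we have $H^1(W,\LL^{q(n-2)})=0$ by \eqref{t-lip}. Hence $J_{qn}=(a^q,b^q)J_{q(n-1)}$, and by induction
\[\phi(J_{qn})=(a,b)\,\phi(J_{q(n-1)})\subset(a,b)J_{n-1}\subset J_n.\qedhere\]
\end{proof}

\begin{corollary}\label{c-model}
There is a projective resolution $Y\to T$ such that $I_m\OO_Y$ is invertible for every $m$.
\end{corollary}
\begin{proof}
Take $\phi$ as in \eqref{l-klt}. By (\ref{p-surf}.1) there is a projective resolution $Y$ containing every divisor $E$ with $a(E,T,\Delta_\phi)\le0$. Let $W$ be the normalized blow up of $I_m$. By \eqref{p-blowup} and (F1) we have $\Delta_{\phi,W}\ge0$. So by (F2) every curve of $W$ appears on $Y$. By Zariski's main theorem, $Y\dashrightarrow W$ is a morphism.
\end{proof}

\subsection{Rationality and finite generation}
Write $I_m\OO_Y=\OO_Y(-D_m)$, so that $I_m=H^0(Y,-D_m)$ by \eqref{e-closed}. Fix $0\ne g\in I_1$ and let $G=\dv_Yg$. We have $0\le D_m\le mG$ and $D_{m+n}\le D_m+D_n$. Hence the $\R$-divisor
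$$D=\lim_m\tfrac1mD_m=\inf_m\tfrac1mD_m$$
exists, and $-D$ is nef over $T$. Let $\|\cdot\|$ be the maximum norm on the space $V$ of $\R$-divisors supported on $G$. The following lemma plays the role of Shokurov's saturation condition, and it is used in the same way (cf.\ \cite[2.4.12]{Corti07}).

\begin{lemma}\label{l-sat}
There is an $\epsilon>0$ with the following property. If $m\ge1$, $M\in V$ is integral and $\|M-mD\|<\epsilon$, then $M\ge D_m\ge mD$.
\end{lemma}
\begin{proof}
Fix a compatible $q$-map $\psi$ with $\psi(g)=1$. Choose $0<\epsilon<1/q$ such that $|N\cdot E|<1$ for every exceptional curve $E$ of $Y\to T$ and every $N\in V$ with $\|N\|<\epsilon$. Then the integers $M\cdot E$ are $<1$. So $-M$ is nef over $T$, and it is globally generated by \eqref{t-lip}. Thus it suffices to show that every $s\in H^0(Y,-M)$ lies in $I_m$.

Along each component of $G$, the coefficient of $M+\frac1qG$ is strictly larger than that of $mD$. Hence $q^nM+q^{n-1}G\ge D_{q^nm}$ for $n\gg0$, and so $g^{q^{n-1}}s^{q^n}\in I_{q^nm}$. Applying $n$ times the identity $\psi(gx^q)=x$, we get
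\[s=\psi^n\big(g^{1+q+\dots+q^{n-1}}s^{q^n}\big)\in\psi^n(I_{q^nm})\subset I_m.\qedhere\]
\end{proof}

\begin{proof}[Proof of \eqref{t-fg}]
By Dirichlet's theorem there are $m\ge1$ and an integral $M\in V$ with $\|M-mD\|<\epsilon/2$. Suppose that $M\ne mD$. By the same theorem there are $m'>m$ and an integral $M'\in V$ with $\|M'-m'D\|<\|M-mD\|$. But \eqref{l-sat}, applied to $(m'-m,M'-M)$ and to $(m,M)$, gives
$$M'-m'D\ge M-mD\ge0,$$
a contradiction. So $M=mD$, and \eqref{l-sat} yields $D_m=mD$.

Since $nmD\le D_{nm}\le nD_m$, we have $D_{nm}=nD_m$ for all $n$. As $-D_m$ is globally generated, the algebra $\bigoplus_nI_{nm}=\bigoplus_nH^0(Y,-nD_m)$ is finitely generated. For $0<j<m$, multiplication by $g^{m-j}$ identifies $\bigoplus_nI_{nm+j}$ with an ideal of this algebra. Hence $\bigoplus_nI_n$ is a finite module over it.
\end{proof}

\subsection{Construction of pl-flips}

\begin{theorem}[cf.\ {\cite[4.12]{HX15}}]\label{t-pl}
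Assume $p>5$. Let $(X,S+B)$ be a plt $3$-fold with standard coefficients, where $S=\lfloor S+B\rfloor$ is prime. Let $f:X\to Z$ be a projective birational morphism to a normal variety such that $T=f(S)$ is a divisor and $-(K_X+S+B)$ is $f$-ample. Then $T$ is normal and $\bigoplus_{m\ge0}\OO_Z(mT)$ is a finitely generated $\OO_Z$-algebra.
\end{theorem}
\begin{proof}
We may assume that $Z=\Spec R$. Let $P$ be the ideal of $T$ and $A=R/P$. Choose $t\in R$ with $\dv t=T+Q$, where $Q$ does not contain $T$. Put
$$J_m=H^0(Z,\OO_Z(-mQ))=t^mH^0(Z,\OO_Z(mT))\subset R,$$
and let $I_m\ne0$ be the image of $J_m$ in $A$. Every $q$-map $\phi:R\to R$ satisfies $\phi(J_{qm})\subset J_m$. Indeed, if $x$ is a uniformizer at a component of $Q$, then $\phi(x^{qn}y)=x^n\phi(y)$.

Let $c\in R\setminus P$. By \eqref{t-gfr}, applied to $S^n\to T^n$, the pair $(S^n,B_{S^n})$ is globally $F$-regular. Apply \eqref{l-lift} with $D=\dv_Xc$ to get a map $\phi_0$, and put $\phi(a)=\phi_0(a/c)$. Then $\Delta_{\phi,X}\ge S$ and $\phi(c)|_S=1$. By (F1) and (F5), $\phi$ preserves $R=H^0(X,\OO_X)$ and $P$. So it induces a $q$-map of $A$ which sends the class of $c$ to $1$ and $I_{qm}$ into $I_m$. By \eqref{t-fg}, $A$ is normal and $\bigoplus I_m$ is finitely generated.

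For $m\ge1$ the kernel of $J_m\to I_m$ is $H^0(Z,\OO_Z(-mQ-T))=tJ_{m-1}$. By induction on the degree, the $R$-algebra $\bigoplus J_m$ is generated by $t\in J_1$ and by lifts of homogeneous generators of $\bigoplus I_m$.
\end{proof}

Taking $f$ to be the identity, we obtain the following.

\begin{corollary}\label{c-normal}
If $p>5$ and $(X,S)$ is a plt $3$-fold with $S$ prime, then $S$ is normal.
\end{corollary}

\section{On the reduction to pl-flips}\label{s-mmp}

\subsection{Keel's theorem}
We use the following case of \cite[0.2]{Keel99}, in the relative form of \cite[2.20]{CT20}. Note that the hypothesis forces the exceptional locus $\mathbb E(L)$ to lie in $S$.

\begin{theorem}\label{t-keel}
Let $Y\to Z$ be a projective morphism of varieties over $k$ with $Y$ normal, $S$ a $\Q$-Cartier prime divisor and $L$ a Cartier divisor. Suppose that, over $Z$, $L$ is nef, $L-S$ is ample and $L|_S$ is semi-ample. Then $L$ is semi-ample over $Z$.
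\end{theorem}

\subsection{Existence of flips}

\begin{theorem}\label{t-mm}
Assume $p>5$. Let $(X,B)$ be a $\Q$-factorial klt $3$-fold with standard coefficients, and $X\to Z$ a small projective birational morphism to a normal variety. Then there is a small projective birational morphism $X^+\to Z$ such that $X^+$ is normal and $\Q$-factorial and $K_{X^+}+B^+$ is nef over $Z$.
\end{theorem}
\begin{proof}
Take $g:Y\to X$ and $F$ as in \eqref{l-res}. Let $E$ be the reduced exceptional divisor and $\Delta=g^{-1}_*B+E$. Since $(X,B)$ is klt, after replacing $F$ by a small multiple we have
$$D:=K_Y+\Delta-F=g^*(K_X+B)+G,\qquad G\ge0,\quad\Supp G=E.$$
Let $S$ be a component of $E$. For rational $0<\delta\ll1$, the divisor $-F+\delta(E-S)$ is ample over $Z$. So it is $\Q$-linearly equivalent over $Z$ to $\frac1nH$, where $n\ge2$ and $H$ is a general very ample divisor. Put
$$\Gamma^S=\Delta-\delta(E-S)+\tfrac1nH.$$
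Then $(Y,\Gamma^S)$ is plt, $\lfloor\Gamma^S\rfloor=S$ and $K_Y+\Gamma^S\sim_{\Q,Z}D$.

We construct a $D$-MMP $Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ over $Z$, denoting push forwards to $Y_i$ by a subscript $i$, with the following properties:
\begin{enumerate}
\item[(a)] $Y_i$ is $\Q$-factorial and projective over $Z$,
\item[(b)] both $D_i$ and $F_i$ are negative on the ray $R_i$ contracted on $Y_i$, and
\item[(c)] $D_i-\lambda_iF_i$ is nef over $Z$ for some rational $\lambda_i>0$.
\end{enumerate}
For $i=0$, (c) holds with $\lambda_0\gg0$. Suppose that we have reached $Y_i$ and that $D_i$ is not nef over $Z$. By (b), the previous steps are negative for $K_Y+\Delta=D+F$ and for each $K_Y+\Gamma^S$. Hence $(Y_i,\Delta_i)$ is log canonical, and $(Y_i,\Gamma_i^S)$ is plt for every component $S_i$ of $E_i$. By \eqref{c-normal}, $S_i$ is normal. Let $\Delta_{S_i}$ and $\Gamma_{S_i}$ be the differents of these two pairs on $S_i$. The first has standard coefficients, and $(S_i,\Gamma_{S_i})$ is klt. Moreover $\Gamma_{S_i}\ge\frac1nH_i|_{S_i}$ is big over $Z$, because $H$ is very ample and $Y\dashrightarrow Y_i$ is an isomorphism at the generic point of $S$.

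\medskip
\noindent{\bf Step 1: the ray.}
If a curve $C$ contracted over $Z$ is not contained in $E_i$, then $D_i\cdot C\ge\lambda_iF_i\cdot C\ge0$. Applying (\ref{p-surf}.3) to the surfaces $(S_i,\Gamma_{S_i})$, we get
$$\NE(Y_i/Z)=\NE(Y_i/Z)_{D_i\ge0}+\sum_{j=1}^r\R_{\ge0}[C_j],$$
since the right hand side is closed and contains all curve classes. Take $r$ minimal. Then each $C_j$ spans a $D_i$-negative extremal ray, and $F_i\cdot C_j<0$ by (c). Let
$$\lambda_{i+1}=\max_j\frac{D_i\cdot C_j}{F_i\cdot C_j}\in(0,\lambda_i],$$
and let $R_i$ be a ray where the maximum is attained. The divisor $D_i-\lambda_{i+1}F_i$ is nonnegative on each $C_j$. Being a convex combination of $D_i$ and $D_i-\lambda_iF_i$, it is also nonnegative on $\NE(Y_i/Z)_{D_i\ge0}$. So it is nef over $Z$, and it vanishes on $R_i$. As $F_i\cdot R_i<0$, some component $S_i$ of $E_i$ satisfies $S_i\cdot R_i<0$.

\medskip
\noindent{\bf Step 2: the contraction and the flip.}
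By the above description of the cone, there is a Cartier divisor $L$ which vanishes on $R_i$ and is positive on the rest of $\NE(Y_i/Z)$. By Kleiman's criterion, $mL-S_i$ and $mL-D_i$ are ample over $Z$ for $m\gg0$. So $L|_{S_i}$ is semi-ample over $Z$ by (\ref{p-surf}.4), and then so is $L$ by \eqref{t-keel}. This gives the contraction $Y_i\to Z_i$ of $R_i$. It is birational, its exceptional locus lies in $S_i$, and $Z_i$ is normal and projective over $Z$.

If $M$ is Cartier and $M\cdot R_i=0$, the same argument applies to $mL+M$ for $m\gg0$, so that $M\sim_{\Q,Z_i}0$. Consequently every divisor on $Y_i$ is $\Q$-linearly equivalent over $Z_i$ to a multiple of $S_i$. If $S_i$ is contracted, it follows that $Y_{i+1}=Z_i$ is $\Q$-factorial.

Otherwise the contraction is small. For $l\gg0$, the boundary $\Delta_i'=\Delta_i-\frac1l(E_i-S_i)$ has standard coefficients and $(K_{Y_i}+\Delta'_i)\cdot R_i<0$. The pair $(Y_i,\Delta_i')$ is plt, since $\Delta_i'\le(1-\frac1{l\delta})\Delta_i+\frac1{l\delta}\Gamma_i^S$. By \eqref{t-pl}, the divisorial algebra of the image of $S_i$ in $Z_i$ is finitely generated. Its Proj is a small projective morphism $Y_{i+1}\to Z_i$, with $Y_{i+1}$ normal, such that $S_{i+1}$ is $\Q$-Cartier and ample over $Z_i$ \cite[6.2]{KM98}. By the previous paragraph, $Y_{i+1}$ is $\Q$-factorial, and it is the flip of every divisor which is negative on $R_i$.

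In both cases (c) holds on $Y_{i+1}$, because $D_i-\lambda_{i+1}F_i$ descends to $Z_i$.

\medskip
\noindent{\bf Step 3: termination.}
Suppose that the sequence is infinite. Then all the steps with $i\ge i_0$ are flips, for some $i_0$, and some component $S$ of $E$ satisfies $S_i\cdot R_i<0$ for infinitely many $i$. For $i\geq i_0$, we say that a curve of $S_{i+1}$ is \emph{flipped at step $i$} if it is contracted over $Z_i$. We regard curves as valuations of $k(S)$.

Let $\Omega$ be $\Delta$ or $\Gamma^S$, and let $u,v$ be the projections from the normalized graph of $Y_i\dashrightarrow Y_{i+1}$. The divisor $u^*(K_{Y_i}+\Omega_i)-v^*(K_{Y_{i+1}}+\Omega_{i+1})$ is exceptional and anti-ample over $Z_i$. Hence it is effective, and its support contains every curve contracted over $Z_i$. Restricting it to the normalized strict transform of $S$, we obtain
$$a(C,S_i,\Omega_{S_i})\le a(C,S_{i+1},\Omega_{S_{i+1}})$$
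for every divisor $C$ over $S_i$, with strict inequality if $C$ is flipped at step $i$.

If $C$ is flipped at step $i$, then $a(C,S_{i_0},\Gamma_{S_{i_0}})<a(C,S_{i+1},\Gamma_{S_{i+1}})\le0$. By (\ref{p-surf}.1), only finitely many $C$ are ever flipped. For a fixed $C$, the numbers $\mult_C\Delta_{S_{i+1}}$, taken over the steps at which $C$ is flipped, form a strictly decreasing sequence of standard coefficients. Such a sequence is finite. So no curve is flipped at step $i$ if $i\gg0$.

For such $i$, the surface $S_{i+1}$ is the normalization of the image of $S_i$ in $Z_i$. Thus $S_i\to S_{i+1}$ is a birational morphism, and it contracts a curve whenever $S_i\cdot R_i<0$. Then $\rho(S_i/Z)$ never increases and drops infinitely often, which is absurd.

\medskip
\noindent{\bf Step 4: the output.}
Let $X^+=Y_m$ be the last model, so that $D_m$ is nef over $Z$. Take a common resolution $u:U\to Y$, $v:U\to X^+$. Then $u^*D=v^*D_m+N$, where $N\ge0$ is $v$-exceptional. The divisor
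$$N-u^*G=u^*g^*(K_X+B)-v^*D_m$$
is anti-nef over $X$, and its push forward to $X$ is effective. By the negativity lemma $N\ge u^*G$. Hence every component of $E$ has been contracted. So $X^+\to Z$ is small and $D_m=K_{X^+}+B^+$.
\end{proof}

\begin{proof}[Proof of \eqref{t-flip}]
Let $B_0=B-\frac1n\lfloor B\rfloor$ with $n\gg0$. Then $(X,B_0)$ is klt with standard coefficients, and $-(K_X+B_0)$ is $f$-ample. Let $X^+\to Z$ be given by \eqref{t-mm} for this pair. It is not an isomorphism, because $K_Z+f_*B$ is not $\Q$-Cartier.

Let $u:U\to X$, $v:U\to X^+$ be a common resolution. If $M\equiv_Z0$ is a $\Q$-divisor on $X$ with strict transform $M^+$, then $u^*M-v^*M^+$ is exceptional and numerically trivial over $X^+$. It is therefore zero, and $M^+\equiv_Z0$. Since $\rho(X/Z)=1$, it follows that $N^1(X^+/Z)$ is one dimensional and spanned by the nef class $K_{X^+}+B_0^+$. So this class is ample over $Z$. Finally, $K_X+B\equiv_Z\mu(K_X+B_0)$ for some rational $\mu>0$. Hence $K_{X^+}+B^+\equiv_Z\mu(K_{X^+}+B_0^+)$ is ample over $Z$, and $X^+\to Z$ is the flip of $f$.
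\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bau09]{Bauer09} T. Bauer, \emph{A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[BMP+23]{BMP} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

\bibitem[Bir16]{Birkar16} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[CT20]{CT20} P. Cascini and H. Tanaka, \emph{Relative semi-ampleness in positive characteristic}, Proc. Lond. Math. Soc. \textbf{121} (2020).

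\bibitem[Cor07]{Corti07} A. Corti, \emph{3-fold flips after Shokurov}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[CP08]{CP08} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I}, J. Algebra \textbf{320} (2008).

\bibitem[CP09]{CP09} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic II}, J. Algebra \textbf{321} (2009).

\bibitem[Cut09]{Cutkosky09} S. D. Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Das15]{Das15} O. Das, \emph{On strongly $F$-regular inversion of adjunction}, J. Algebra \textbf{434} (2015).

\bibitem[DW19]{DW} O. Das and J. Waldron, \emph{On the log minimal model program for 3-folds over imperfect fields of characteristic $p>5$}, arXiv:1911.04394.

\bibitem[DST24]{DST} R. Datta, K. Schwede and K. Tucker, \emph{Finite generation of split-$F$-regular monoid algebras}, arXiv:2402.16974.

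\bibitem[Fuj07]{Fujino07} O. Fujino, \emph{Special termination and reduction to pl flips}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[HW22]{HW22} C. Hacon and J. Witaszek, \emph{The minimal model program for threefolds in characteristic 5}, Duke Math. J. \textbf{171} (2022).

\bibitem[HW23]{HW23} C. Hacon and J. Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi \textbf{11} (2023); arXiv:2009.02631.

\bibitem[HX15]{HX15} C. Hacon and C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015); arXiv:1302.0298.

\bibitem[HT04]{HT04} N. Hara and S. Takagi, \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004).

\bibitem[Kee99]{Keel99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

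\bibitem[Kol13]{Kollar13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol20]{Kollar21} J. Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, arXiv:2012.05327.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KW21]{KW} J. Koll\'ar and J. Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[Lip69]{Lipman69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[LT81]{LT81} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981).

\bibitem[Sch09]{Schwede09} K. Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009).

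\bibitem[SS10]{SS10} K. Schwede and K. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Sho03]{Shokurov03} V. V. Shokurov, \emph{Prelimiting flips}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[TY20]{TY} T. Takamatsu and S. Yoshikawa, \emph{Minimal model program for semi-stable threefolds in mixed characteristic}, arXiv:2012.07324.

\bibitem[Tan18]{Tanaka18} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Wat91]{Watanabe91} K.-i. Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra \textbf{71} (1991).

\end{thebibliography}
\end{document}
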